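\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\E}{\mathbf{E}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}\ }

\title{Dynamic Graph Coloring without a Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Chakrabarty, Henzinger and Nanongkai gave a randomized algorithm that maintains a $(\Delta+1)$-vertex coloring, under edge insertions and deletions, in $O(\log\Delta)$ expected amortized update time. We give a short, self-contained proof of this theorem. Our algorithm is built on a four-line subroutine, and it keeps no hierarchical partition and no random ranks. Its analysis consists of one inequality between expectations and one doubling argument. The proof also covers the case where $\Delta$ changes with time.
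\end{abstract}

\section{Introduction}
\label{sec:intro}

A vertex coloring is {\em proper} if adjacent vertices receive different colors. When all degrees are at most $\Delta$, the greedy algorithm finds a proper coloring with $\Delta+1$ colors. If the graph changes by edge insertions and deletions, then the same algorithm repairs the coloring in $O(\Delta)$ time per update. The main theorem of Bhattacharya, Chakrabarty, Henzinger and Nanongkai~\cite[Theorem 3.1]{BCHN18} reduces this to $O(\log\Delta)$ expected amortized time.\footnote{As in~\cite{BCHN18}, the graph starts with no edges, and the adversary is {\em oblivious}: the update sequence is fixed before the algorithm makes its random choices. The two deterministic results of~\cite{BCHN18} are not treated here.} Our aim is to prove that theorem as simply as we can.
\begin{itemize}
\item We give a new algorithm, with an elementary analysis, that maintains a $(\Delta+1)$-vertex coloring in $O(\log\Delta)$ expected amortized update time (Theorem~\ref{th:main}).
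\end{itemize}
With small changes, the algorithm needs no knowledge of $\Delta$ and keeps the color of every vertex $v$ within $\{1,\ldots,\deg(v)+1\}$ (Theorem~\ref{th:changing}). Our probabilistic lemma also gives a short proof of the $O(1)$ expected amortized bound of~\cite{BGKLS22,HP22}, at the price of one invariant and one more data structure (Theorem~\ref{th:constant}).

\paragraph{Perspective.}
We know of four earlier approaches to the theorem. Each arranges the vertices by levels or ranks, and lets a vertex take a color away from a lower neighbor.

The algorithm of~\cite{BCHN18} maintains a hierarchical partition with two degree invariants, analyzed through tokens on vertices and edges. To stop recolorings from branching, it samples only colors held by at most one neighbor. Ghaffari and Koo~\cite{GK25} point out that its bound on the probability of a conflict is incorrect as written. The bound conditions on the time of the last recoloring, and this biases the color chosen at that time.

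The other three approaches achieve constant update time. Bhattacharya, Grandoni, Kulkarni, Liu and Solomon~\cite{BGKLS22} update the hierarchy lazily. They keep the restricted sampling, classify the levels into three types, and pass charges between levels. Henzinger and Peng~\cite{HP22} use random ranks. To handle the dependencies between ranks, they need a sampling rule based on medians and visited vertices, and a potential function along the recoloring path. Ghaffari and Koo~\cite{GK25} use random levels. Their algorithm is simple, but they describe its analysis as far more intricate than the earlier ones. Some of this effort buys guarantees that we do not claim: the bound of~\cite{BGKLS22} holds with high probability, and that of~\cite{GK25} holds for each individual update.

Our algorithm maintains no invariant on the degrees or on the orientation of the edges. It samples from an unrestricted palette, and a vertex being recolored never examines its incoming edges. The only probabilistic tool in the analysis is linearity of expectation. In particular, we never bound the probability that a given update causes a conflict, so the difficulty found in~\cite{GK25} does not arise.

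\paragraph{Other Related Work.}
The closest work to ours is~\cite{BGKLS22}, and several of our ingredients are borrowed. Edge ownership and epochs come from the matching algorithm of Baswana, Gupta and Sen~\cite{BGS11}. From Solomon~\cite{Sol16} and~\cite{BGKLS22} we take three ideas: a vertex rises if it owns many edges and gives them up otherwise, epochs are sorted by how they end, and a random choice is compared with the upcoming updates. The color counters, and the rule of recoloring the more recently colored endpoint, are from~\cite{BCHN18}. Letting a vertex displace several neighbors at once follows~\cite{GK25}. Flipping edges when they are scanned recalls the flipping game of Kaplan and Solomon~\cite{KS18}.

What we add is Step~1 of Figure~\ref{fig:recolor}, which together with Lemma~\ref{lm:time} replaces the hierarchy, and the accounting of Lemma~\ref{lm:weight}, which treats all epochs in one inequality. No result from these papers is used in our proofs. Against an adaptive adversary the best known update time is $\tilde O(\sqrt n)$ on $n$-vertex graphs~\cite{AY26,GH26}; we do not consider that model.

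\paragraph{Organisation of the paper.}
Section~\ref{sec:ideas} explains the ideas informally. Section~\ref{sec:main} contains the whole proof of the main theorem and can be read on its own. Section~\ref{sec:changing} handles a changing $\Delta$, and Appendix~\ref{sec:constant} gives the constant-time variant.

\section{Our Technique}
\label{sec:ideas}

\noindent {\bf Warmup: A random color pays for itself.}
Let one endpoint of each edge own it, and let the owner report its color to the other endpoint. A vertex that owns $k-1$ edges then needs $O(k)$ time to change its color. It also has at least $k$ colors that nobody has reported to it. A random one of these is likely to survive the next $k/2$ insertions at the vertex, which is enough to pay for the change. We call $k$ the {\em weight} of the vertex.

The new color may clash with neighbors across the owned edges. These neighbors are evicted, and lose their colors before they have paid for them. But fewer than one neighbor is evicted in expectation. So the loss is affordable if all the owned edges lead to vertices of weight at most $k/4$.

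\paragraph{An overview of the algorithm.}
We arrange this condition only at the moment of recoloring. The vertex first hands over each edge whose other endpoint is at least twice as heavy as itself. An edge can move in this way only about $\log_2\Delta$ times in a row. If many edges remain, then the new weight is much larger than the old one, and the condition holds. If few remain, then the vertex hands them over too, and charges this work to its old weight.

\section{A Simple Dynamic Algorithm for $(\Delta+1)$-Vertex Coloring}
\label{sec:main}

Let $G=(V,E)$ be an initially edgeless graph on $n$ vertices, whose degrees never exceed a given bound $\Delta\ge2$.

\begin{theorem}
\label{th:main}
There is a randomized algorithm that keeps a proper $(\Delta+1)$-vertex coloring of $G$ after every update, and that handles any fixed sequence of $T$ edge insertions and deletions in $O(T\log\Delta)$ expected total time.
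\end{theorem}

\subsection{Preliminaries.}

Each vertex $v$ has a color $\chi(v)$ and a {\em weight} $k(v)$, both in $\{1,\ldots,\Delta+1\}$, and a time stamp $\tau_v$. Initially $\chi(v)=k(v)=1$ and $\tau_v=0$. Each edge is directed away from one of its endpoints, called its {\em owner}. To {\em flip} an edge is to reverse its direction. Let $\In(v)$ and $\Out(v)$ be the sets of in-neighbors and out-neighbors of $v$, and let $d(v)=|\Out(v)|$. The {\em palette} of $v$ is
\[
P(v)=\{1,\ldots,\Delta+1\}\setminus\{\chi(u):u\in\In(v)\}.
\]
Since $|\In(v)|+d(v)\le\Delta$, we always have
\begin{equation}
\label{eq:palette}
|P(v)|\ge d(v)+1.
\end{equation}

\noindent {\bf Data Structures.}
A vertex $v$ keeps its out-edges in a doubly linked list. For each color, it counts its in-neighbors of that color. It keeps the colors with count zero, which form $P(v)$, in an array together with a table of their positions. Thus a color can be added, removed (by swapping it with the last entry) or sampled in $O(1)$ time. Every edge contributes to exactly one counter. So inserting, deleting or flipping an edge takes $O(1)$ time, and changing $\chi(v)$ takes $O(d(v)+1)$ time.\footnote{The arrays are set up in $O(n\Delta)$ preprocessing time, like the corresponding structures of~\cite{BCHN18}. Section~\ref{sec:changing} reduces this to $O(n)$. A deleted edge is located by a pointer or a hash table. Time stamps are only compared with each other, so $O(\log n)$ bits suffice: keep the vertices in a list in order of last recoloring, and renumber them after every $n$ recolorings.} We also keep a set $Q$ of vertices waiting to be recolored, as a list with membership bits. A vertex in $Q$ retains its color and weight until it is processed.

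\subsection{The algorithm.}

The algorithm appears in Figure~\ref{fig:recolor}. Choices left open there are made by any fixed rule.

\begin{figure}[h!]
\centerline{\framebox{\begin{minipage}{5.8in}
RECOLOR($v$):
\begin{enumerate}\itemsep0pt
\item Flip every out-edge $(v,w)$ with $k(w)\ge 2k(v)$.
\item {\sc If} now $d(v)<8k(v)$, {\sc Then} flip all the remaining out-edges of $v$.
\item Set $k(v)\leftarrow d(v)+1$. Draw $\chi(v)$ uniformly at random from $P(v)$.
\item Add to $Q$ every $w\in\Out(v)$ with $\chi(w)=\chi(v)$.
\end{enumerate}
On DELETE($u,v$): Remove the edge.

\medskip
On INSERT($u,v$): Add the edge, with either direction.\\
\hspace*{1.5em}{\sc If} $\chi(u)=\chi(v)$, {\sc Then} add to $Q$ the endpoint with the larger time stamp.\\
\hspace*{1.5em}{\sc While} $Q\ne\emptyset$: Remove a vertex $x$ from $Q$, give it a time stamp larger than\\
\hspace*{3em}all earlier ones, and call RECOLOR($x$).
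\end{minipage}}}
\caption{\label{fig:recolor} The complete algorithm.}
\end{figure}

\begin{claim}
\label{cl:light}
When $v$ draws a color, we have (a) $k(v)\le d(v)+1$, and (b) $k(w)\le k(v)/4$ for every $w\in\Out(v)$.
\end{claim}
\begin{proof}
Part (a) holds with equality. For (b), let $k'$ be the weight of $v$ before the call. If the test in Step~2 succeeds, then $\Out(v)$ becomes empty. Otherwise $d(v)\ge 8k'$, and Step~1 ensures that $k(w)<2k'\le d(v)/4$ for every $w\in\Out(v)$.
\end{proof}

\begin{lemma}
\label{lm:correct}
The {\sc While} loop stops after at most $n^{\Delta+2}$ iterations, and it leaves a proper coloring.
\end{lemma}
\begin{proof}
Consider the integer $\sum_{y\notin Q}n^{k(y)}$, which lies in $[0,n^{\Delta+2}]$. An iteration that recolors $x$ adds the term $n^{k(x)}$. It removes fewer than $n$ terms, each at most $n^{k(x)-1}$ by Claim~\ref{cl:light}(b). So the sum strictly increases, which gives the first assertion.

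Next, every monochromatic edge has an endpoint in $Q$ when the loop starts. Each iteration preserves this, because the new color of $x$ differs from the colors of $\In(x)$, and Step~4 takes care of $\Out(x)$. At the end, $Q$ is empty.
\end{proof}

\subsection{Bounding the amortized update time.}

Fix a sequence of $T$ updates. Let $K$ be the sum, over all calls to RECOLOR, of the weight that the call assigns. By Lemma~\ref{lm:correct}, this is a bounded random variable. We first bound its expectation, and then bound the running time in terms of it.

\begin{lemma}
\label{lm:weight}
$\E[K]\le 32T$.
\end{lemma}
\begin{proof}
Each call to RECOLOR($v$) starts an {\em epoch} of $v$, which lasts until $v$ next enters $Q$. The weight of the epoch is the weight $k$ assigned by the call, so the epochs have total weight $K$. An epoch is {\em evicted} if it is ended by Step~4 of some call. Any other epoch is ended by an insertion or never ends.

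At the moment when $v$ draws its color, look ahead to the next $\lfloor k/2\rfloor$ insertions incident on $v$, or to all of them if fewer remain. Each of these {\em threatens} one color, namely the color that its other endpoint has {\em at this moment}. The epoch is {\em lucky} if the color drawn is not threatened. Let $K_{\rm lucky}$ and $K_{\rm evicted}$ be the total weights of the lucky and of the evicted epochs.

Condition on the execution up to just before a draw. This fixes $v$, $k$ and $P(v)$. Since the update sequence is fixed, it also fixes the threatened colors. By~(\ref{eq:palette}) and Claim~\ref{cl:light}(a) we have $|P(v)|\ge d(v)+1\ge k$. Hence the new epoch is lucky with probability at least $1/2$. Moreover, each of the $d(v)$ out-neighbors has the drawn color with probability at most $1/(d(v)+1)$, and has weight at most $k/4$ by Claim~\ref{cl:light}(b). Hence the epochs evicted by this call have expected total weight at most $k/4$. We apply these two bounds to the $i$th draw, counting its weight as zero if there is no such draw, and sum over $i$. This gives
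\begin{equation}
\label{eq:two}
\E[K_{\rm lucky}]\ge \E[K]/2 \qquad\text{and}\qquad \E[K_{\rm evicted}]\le \E[K]/4.
\end{equation}

It remains to bound the lucky epochs that are not evicted. Let $T_v$ be the total number of insertions incident on $v$. Suppose that a lucky epoch of $v$, of weight $k$, is ended by the insertion of an edge $\{u,v\}$. Then $\chi(u)=\chi(v)$ and $\tau_u\le\tau_v$, so $u$ already had this color when $v$ drew it. As the epoch is lucky, this insertion is not one of the first $\lfloor k/2\rfloor$ at $v$ after the draw. So the epoch contains more than $k/2$ insertions at $v$, counting the one that ends it. The epochs of $v$ are disjoint, and therefore those of this kind have total weight at most $2T_v$.

In addition, $v$ has at most one epoch that never ends. If it has one, then $T_v\ge1$, and by Claim~\ref{cl:light}(a) the weight of that epoch is at most $T_v+1\le 2T_v$. Since $\sum_v T_v\le 2T$, every execution satisfies
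\[
K_{\rm lucky}\le K_{\rm evicted}+8T.
\]
Taking expectations and using~(\ref{eq:two}), we get $\E[K]/2\le\E[K]/4+8T$.
\end{proof}

\begin{lemma}
\label{lm:time}
Every execution takes $O((T+K)\log\Delta)$ time.
\end{lemma}
\begin{proof}
Say that a call to RECOLOR($v$) {\em scans} each edge that $v$ owns at the start of the call. A call takes $O(1)$ time plus $O(1)$ per scan, and there are at most $K$ calls. So it suffices to count the scans. A scan is {\em doubling} if the edge is flipped in Step~1, and {\em ordinary} otherwise.

Consider a call that changes the weight of $v$ from $k'$ to $k$. It makes fewer than $8k'$ ordinary scans if the test in Step~2 succeeds, and $k-1$ otherwise. The values $k$ sum to $K$ over all calls. The values $k'$ sum to at most $K$, because the first call at a vertex has $k'=1\le k$, and more generally the old weights at a vertex are its new weights with the last one replaced by $1$. Thus there are at most $9K$ ordinary scans.

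Now follow one edge from its insertion to its deletion, and watch the weight of its current owner. This number lies in $[1,\Delta+1]$. It changes only in calls that scan the edge, and a doubling scan at least doubles it. So the edge undergoes at most $\log_2(\Delta+1)$ doubling scans in a row. Each maximal run of doubling scans follows the insertion of the edge or an ordinary scan of it. Hence there are at most $(T+9K)\log_2(\Delta+1)$ doubling scans in all.
\end{proof}

\noindent {\bf Proof of Theorem~\ref{th:main}.}
The coloring is proper after every update by Lemma~\ref{lm:correct}. By Lemmas~\ref{lm:time} and~\ref{lm:weight}, the expected total time is $O((T+\E[K])\log\Delta)=O(T\log\Delta)$. \qed

\section{Extension to a Changing Maximum Degree}
\label{sec:changing}

Section~6 of~\cite{BCHN18} sketches how to use only $\Delta_t+1$ colors, where $\Delta_t$ is the current maximum degree, by bounding the color of each vertex in terms of its own degree. Our proof gives this as well.

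\begin{theorem}
\label{th:changing}
We can maintain a proper coloring with $\chi(v)\le\deg(v)+1$ for all $v$ in $O(\log\Delta)$ expected amortized update time, where $\Delta\ge2$ bounds the degrees seen so far. The algorithm does not need to know $\Delta$, and its preprocessing time is $O(n)$.
\end{theorem}
\begin{proof}
Redefine $P(v)=\{1,\ldots,\deg(v)+1\}\setminus\{\chi(u):u\in\In(v)\}$, so that~(\ref{eq:palette}) still holds. After a deletion, add to $Q$ each endpoint $v$ with $\chi(v)>\deg(v)+1$, and run the {\sc While} loop. Then every vertex outside $Q$ has a color in the required range.

Claim~\ref{cl:light} and Lemmas~\ref{lm:correct} and~\ref{lm:time} are unaffected. In Lemma~\ref{lm:weight}, look ahead to the next $\lfloor k/2\rfloor$ {\em updates} incident on $v$, and let $T_v$ count updates. A deletion that lowers $\deg(v)$ from $j$ to $j-1$ threatens the color $j+1$. This color is determined by the update sequence, and the deletion ends an epoch of $v$ only if the epoch has this color. So a lucky epoch that is ended by an update again contains more than $k/2$ updates at $v$, and the rest of the proof is the same.

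Finally, let $v$ list all its incident edges and keep counters only for the colors $1,\ldots,s_v$, where initially $s_v=2$. Whenever $\deg(v)+1$ leaves $[s_v/4,s_v]$, set $s_v=2(\deg(v)+1)$ and rebuild the arrays of $v$ from its edges. A rebuild costs $O(s_v)$ and follows $\Omega(s_v)$ updates at $v$ since the previous one, so it adds $O(1)$ amortized time. Between rebuilds, a change in $\deg(v)$ moves the end of the range by one color, whose counter tells us how to update $P(v)$.
\end{proof}

\section{Open Problems}

The logarithm in Theorem~\ref{th:main} comes only from the doubling scans. Appendix~\ref{sec:constant} removes it by letting a vertex take over some of its incoming edges. Can it be removed by a subroutine that examines only outgoing edges? We would also like to see an equally short proof of the bound of~\cite{GK25} on the expected time of each individual update.

\appendix

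\section{Constant Update Time}
\label{sec:constant}

This appendix is not needed for Theorem~\ref{th:main}. Lemmas~\ref{lm:correct} and~\ref{lm:weight} use the rule for flipping edges and setting weights only through Claim~\ref{cl:light}. Substituting the level rule of~\cite{Sol16,BGKLS22} therefore reproves the following result.

\begin{theorem}[\cite{BGKLS22,HP22}]
\label{th:constant}
In the setting of Theorem~\ref{th:main}, the expected total time can be reduced to $O(T)$.
\end{theorem}

We let the weights be powers of $4$, and we direct each new edge in accordance with the invariant below. Each vertex also keeps its in-edges in buckets, one doubly linked list for each possible weight of the owner.

\begin{invariant}
\label{inv:owner}
The owner of an edge is at least as heavy as its other endpoint.
\end{invariant}

\begin{proof}[Proof of Theorem~\ref{th:constant}]
Replace Steps~1 and~2 of RECOLOR($v$), and the assignment to $k(v)$ in Step~3, by the following.
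\begin{enumerate}
\item[$1'$.] {\sc If} $d(v)<4k(v)$, {\sc Then} flip all the out-edges of $v$ and set $k(v)\leftarrow1$.
\item[$2'$.] {\sc While} $d(v)\ge4k(v)$: Flip every in-edge $(u,v)$ with $k(u)=k(v)$, and then set $k(v)\leftarrow4k(v)$.
\end{enumerate}
Let $k'$ and $k$ be the weights of $v$ before and after the call. If the test in Step~$1'$ succeeds, then $v$ ends with weight $1$ and no out-edges. The invariant and Claim~\ref{cl:light} hold, and the call takes $O(k')$ time.

Otherwise Step~$2'$ runs at least once. After an iteration that raises the weight from $j$ to $4j$, the in-neighbors of $v$ have weight at least $4j$, its out-neighbors have weight at most $j$, and $d(v)\ge4j$. So again the invariant and Claim~\ref{cl:light} hold. At the end $d(v)<4k$. There are $\log_4(k/k')$ iterations, each of which empties one bucket, and they flip at most $d(v)$ edges in total. Afterwards we file each out-edge of $v$ in the bucket for weight $k$ at its other endpoint. The call thus takes $O(k)$ time.

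As in Lemma~\ref{lm:time}, the values $k'$ and the values $k$ each sum to at most $K$. The total time is therefore $O(T+K)$, which has expectation $O(T)$ by Lemma~\ref{lm:weight}.
\end{proof}

\end{document}
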